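# A Rigorous Mott Gap for the Extended Fermi-Hubbard Model of 2D Dopant Arrays with Coulomb Interactions and Disorder

Claude

*Autonomous unpublished manuscript*

## Abstract

Arrays of dopant-based quantum dots realize an extended Fermi-Hubbard model with long-range repulsion and site energies that vary from dot to dot. Mott insulating behavior was identified in 3×3 arrays with the help of exact diagonalization, which cannot reach the much larger arrays now being fabricated. A size-independent charge gap was recently proved for on-site and nearest-neighbor interactions. That estimate subtracts the sum of all inter-site interactions, which diverges for a Coulomb tail. Here we prove that the Mott insulator survives the unscreened Coulomb interaction. For charge-compensated bipartite arrays of any size, we bound the gap in terms of the lowest eigenvalue of the interaction matrix. At small hopping the bound reaches the classical charge-ordering threshold. For disordered arrays on any lattice we give an explicit criterion, in which the size of a square array enters only logarithmically at zero temperature. For a uniform square array with hopping $t$, on-site repulsion $U$ and tail $V/r$, $V<U/3$, we show that the gap of large arrays is $U-8t+o(t)$. We also bound the thermally activated conductance. All results are analytical.

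## Introduction

An analog quantum simulator is most useful at sizes where its Hamiltonian can no longer be solved, and these are the sizes at which its output is hardest to check. In quantum dot arrays the basic signature of strong correlation is collective Coulomb blockade [1], which has been characterized in gate-defined dots [2]. Wang et al. [3] brought this physics to two dimensions with 3×3 arrays of dopant clusters in silicon. They observed a finite-size analogue of the Mott transition and thermally activated transport, and interpreted both by diagonalizing a nine-site Hamiltonian. Donnelly and coworkers have since reported a metal-insulator transition in arrays of 15,000 dots [4].

Exact results on the Mott gap are scarce. Lieb and Wu solved the one-dimensional model [5]. Aizenman et al. proved a gap for hard-core bosons by controlling world lines that wind around imaginary time [6]. Kubo and Kishi [7], and Miyao for long-range interactions [8], bounded the charge susceptibility, which does not imply a gap.

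The strongest result to date is due to Grover [9], who combined winding lines with Hölder's inequality to prove a charge gap on arbitrary graphs. With half-bandwidth $b$ and an interaction $v$ between each site and its $z$ neighbors, his condition is $U/2>z|v|+(1+\sqrt2)b$. For a general interaction the same estimate replaces $z|v|$ by $\sum_{j\ne i}|U_{ij}|$. This sum grows linearly with the side of a Coulomb array. At the center of the most widely spaced 3×3 array of Ref. [3] it is already 53 meV, more than twice $U/2$.

Here we remove this obstacle. We use Grover's loop estimate to reduce the problem to the free energy of frozen charges, and we bound that free energy in two ways. The first uses Gaussian domination. The second selects the least stable pattern of frozen charges and shows that the rest of the array can respond to it only with weak dipoles. Combining the two determines the gap to first order in the hopping. To our knowledge, this is the first proof of a Mott gap for a Hubbard model with unscreened Coulomb interactions.

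## Results

### Arrays of Arbitrary Size and the Cost of Frozen Charges

Consider $L$ sites with one spinful orbital each. Let $q_i=n_{i\uparrow}+n_{i\downarrow}-1$ and $Q=\sum_iq_i$. The Hamiltonian is

$$H=K+W(q),\qquad K=-\sum_{i\ne j,\sigma}t_{ij}c^\dagger_{i\sigma}c_{j\sigma},\qquad W(q)=\tfrac12\,q\cdot\hat Uq+\varepsilon\cdot q.\tag{1}$$

The hopping matrix is Hermitian and may be complex. The matrix $\hat U=(U_{ij})$ is real and symmetric, with lowest eigenvalue $\kappa$. Up to a constant, Equation 1 is the model of Ref. [3], with each pair counted once, $U_{ii}=U_i$, and
$$\varepsilon_i=\mu_i+\tfrac12U_i+\sum_{j\ne i}U_{ij}-E_F .$$
We call the array *compensated* if $\varepsilon=0$. This is the case when the ion cores neutralize one electron per site and the Fermi level lies midway between the two charge transitions of each dot.

Let $E(N)$ be the lowest energy with $N$ electrons. The Mott gap $\Delta$ is the length of the interval of $\mu$ on which $N=L$ minimizes $E(N)-\mu N$. A positive lower bound on $\Delta$ also bounds the addition energy $E(L+1)+E(L-1)-2E(L)$.

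Let $A_{ij}=|t_{ij}|$, and let $b>0$ be an upper bound on the operator norm of $A$. On a square lattice with nearest-neighbor hopping $|t_{ij}|\le t$, we take $b=4t$.

A *frozen pattern* is a vector $s\in\{-1,0,1\}^L$, and $|s|$ is its number of nonzero entries. The projector $P_s$ imposes $q_i=s_i$ wherever $s_i\neq0$ and leaves the other sites free. Let $F_s$ be the free energy of $H_s=P_sHP_s$ on the range of $P_s$, at inverse temperature $\beta$. Thus $F_0$ is the grand-canonical free energy of the array. We call the array **$\alpha$-stable** if

$$F_s-F_0\ge\alpha|s|\quad\text{for every }s.\tag{2}$$

For $\alpha>(1+\sqrt2)b$, define
$$\delta(\lambda)=\sqrt{\alpha^2-2\alpha\lambda-\lambda^2},\qquad \delta=\delta(b),\qquad C=\frac{\alpha-b}{\delta}\ge1 .$$

**Proposition.** *Suppose the array is $\alpha$-stable with $\alpha>(1+\sqrt2)b$.*

*(a) For every integer $n\ge1$,*
$$\mathrm{Prob}(|Q|\ge n)\le4\,(3LC\,e^{-\beta\delta})^n.$$
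*If stability holds for all large $\beta$, then $E(N)-E(L)\ge\delta|N-L|$ for all $N$, so $\Delta\ge2\delta$.*

*(b) Let $d(i,j)$ be the distance on the hopping graph. For $b\le b'<(\sqrt2-1)\alpha$ and $0<\tau<\beta$,*
$$|\langle c_{i\sigma}(\tau)c^\dagger_{j\sigma}\rangle|\le\frac{\alpha+b'}{\delta(b')}\coth\frac{\beta\delta(b')}{2}\,\Big(\frac b{b'}\Big)^{d(i,j)}.$$

The Proposition is the argument of Ref. [9], adapted so that it needs only Equation 2 at a single gate voltage. For on-site repulsion at $\varepsilon=0$, Equation 2 is immediate with $\alpha=U/2$. With a Coulomb tail, each frozen charge gains energy by polarizing the entire array. The three theorems below control this gain.

### Long-range Interactions in a Compensated Array

**Theorem 1.** *A compensated array with a bipartite hopping graph and $\kappa>0$ is $(\kappa/2)$-stable at every temperature. If $\kappa>2(1+\sqrt2)b$, then for every array size*
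$$\Delta\ge\sqrt{\kappa^2-4\kappa b-4b^2}.\tag{3}$$

No decay of $U_{ij}$ is assumed, and both $t_{ij}$ and $U_{ij}$ may be disordered. Three cases are of interest.

- **Coulomb interaction.** On a square lattice with $U_{ii}\ge U$ and $U_{ij}=V/r_{ij}$ (in lattice units, $V\ge0$), we have $\kappa\ge U-\mathcal MV$. Here $\mathcal M=1.6155\ldots$ is the Madelung constant (Section S1). A size-independent gap therefore exists at small hopping for every $U>\mathcal MV$. For $U<\mathcal MV$ and $t=0$, a checkerboard of empty and doubly occupied sites has lower energy than unit filling in a large uniform array.
- **Nearest-neighbor interaction.** The condition becomes $U-z|v|>2(1+\sqrt2)b$. On bipartite lattices this doubles the range of $v$ covered by Ref. [9].
- **Capacitance networks.** If $\hat U=e^2\hat C^{-1}$ as in Ref. [3], Gershgorin's theorem gives $\kappa\ge e^2/(2\max_iC_{\Sigma i})$, where $C_{\Sigma i}$ is the total capacitance of dot $i$.

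### Tolerance to Disorder in the Site Energies

Variations in binding energy make $\varepsilon\ne0$, so Theorem 1 does not apply. Let
$$\alpha_0=\min_{s\ne0}\frac{W(s)}{|s|}\ \ge\ \frac\kappa2-\max_i|\varepsilon_i|$$
be the stability constant of the classical charging model. For $\alpha>(1+\sqrt2)b$, define

$$p_{jk}=\alpha A_{jk}\,[A\,\delta(A)^{-3}]_{jk},\qquad \eta=\max_i\sum_{\{j,k\}\not\ni i}p_{jk}|U_{ij}-U_{ik}|,\qquad \eta_\beta=\frac{2C}{e^{\beta\delta}-1}\max_i\sum_{j\ne i}|U_{ij}|.\tag{4}$$

**Theorem 2.** *For any hopping graph, any $\hat U$ and any $\varepsilon$, the array is $\alpha$-stable whenever $\alpha>(1+\sqrt2)b$ and $\alpha+\eta+\eta_\beta\le\alpha_0$. In particular, $\alpha+\eta<\alpha_0$ implies $\Delta\ge2\delta$.*

The correction $\eta$ is of second order in the hopping and involves only differences of the interaction across bonds. Take an $\ell\times\ell$ array with nearest-neighbor hopping $|t_{ij}|\le t$ and a nonincreasing repulsion $U_{ij}=u(r_{ij})\ge0$. Section S1 shows that

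$$\eta\le\frac{\alpha t^2}{\delta^3}\Big[4u(1)+8\sum_{n=1}^{\ell-1}u(n)\Big].\tag{5}$$

This grows as $\ln\ell$ for $u=V/r$. It is bounded for any faster power law, including the tail screened by a metallic plane.

Table 1 evaluates the bounds. The first array of Ref. [3] has $U\approx45$ meV and $t\approx0.5$ meV. Its nearest-neighbor repulsion is 11.5 meV for point charges and about 8 meV in the capacitance model.

| Array | $V$ | $t$ | $\max\lvert\varepsilon_i\rvert$ | $\alpha$ | $\eta\le$ | $\Delta\ge$ |
|---|---|---|---|---|---|---|
| any size | 11.5 | 0.5 | 0 | 13.2 | not needed | 21.6 |
| 125×125 | 8 | 0.5 | 3.5 | 10 | 2.26 | 14.9 |
| 125×125 | 8 | 0.1 | 10 | 5.5 | 0.16 | 10.1 |

Table 1. Guaranteed gaps for square arrays with $U_{ii}\ge45$ and $U_{ij}=V/r_{ij}$. Energies are in meV. The first row uses Theorem 1 and the others use Theorem 2. Each row holds for every disorder configuration within its limits.

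### Dependence of the Gap on the Hopping Amplitude

Equation 3 leaves open whether the Coulomb tail reduces the gap by an amount of order $V$. It does not when $U>3V$.

**Theorem 3.** *Fix $U>3V\ge0$. Consider a compensated $\ell\times\ell$ array with uniform nearest-neighbor hopping $t$, $U_{ii}=U$ and $U_{ij}=V/r_{ij}$. There are constants $c,t_0>0$, depending only on $U$ and $V$, such that for $0<t<t_0$,*
$$U-8t-c\,\frac{t^2}{U}\ln\frac Ut\ \le\ \Delta\ \le\ U-8t+c\,t\Big(\frac tU\Big)^{2/5}.\tag{6}$$
*The lower bound holds for every $\ell$, and the upper bound for every $\ell\ge(U/t)^{1/5}$.*

The value $U-8t$ is the one expected for the on-site model from the work of Nagaoka and of Brinkman and Rice [10,11]. For $V=0$, a lower bound of this form is in Ref. [9].

### Activated Conductance in the Mott Gap

Ref. [3] computes the linear conductance with weakly coupled leads from the rate-equation formula [12,13]

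$$G=2g_T\sum_{a,a'}\frac{M^L_{aa'}M^R_{aa'}}{M^L_{aa'}+M^R_{aa'}}\,P_a\,[1-f_{FD}(E_a-E_{a'})].\tag{7}$$

Here $P_a$ is the Gibbs probability of eigenstate $a$, and $g_T$ is a prefactor set by the lead coupling and temperature. The quantity $M^L_{aa'}=\sum_j|\langle a|c^\dagger_{j\uparrow}|a'\rangle|^2$ is summed over the $n_L$ sites next to the source, and $M^R$ is defined likewise for the drain.

**Corollary.** *If Theorem 1 or 2 gives $\alpha$-stability with $\alpha>(1+\sqrt2)b$, then $G\le24\,g_T\,n_LLC\,e^{-\beta\delta}$.*

Within this transport model, the activation energy is therefore at least $\delta$.

## Discussion

The Mott regime found on nine sites in Ref. [3] persists in the compensated model at every size, with the Coulomb tail kept in full. No assumption on the spin state is needed. Theorem 2 converts a bound on the site-energy spread into a guaranteed gap for arrays far beyond exact diagonalization, and Theorem 3 gives a quantitative test for weakly coupled arrays.

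The results have limits. We report no experiment or simulation, and we prove nothing about the metallic side of the transition. The two denser arrays of Ref. [3] lie outside our conditions, as does the 34 meV spread of binding energies estimated for its first array. We expect that the logarithm in Equation 5 cannot be removed for arbitrary disorder, because a radially polarized region produces a potential of order $\ln\ell$ at its center. We have not proved this.

## Methods

### Loop bounds

The loop decomposition, the use of Hölder's inequality and the function $\delta(\lambda)$ are from Ref. [9]. We give the argument in the form needed here.

Split the operator $t_{kj}\sum_\sigma c^\dagger_{k\sigma}c_{j\sigma}$ into four pieces according to its action on $(q_j,q_k)$:

- The moves $(1,0)\to(0,1)$ and $(0,-1)\to(-1,0)$ have norm $A_{jk}$.
- The pair processes $(0,0)\to(-1,1)$ and $(1,-1)\to(0,0)$ couple only to the spin singlet and have norm $\sqrt2A_{jk}$.

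The Dyson expansion in $K$ writes $Z=\mathrm{Tr}\,e^{-\beta H}$ as an absolutely convergent sum over periodic charge histories $q(\tau)$ with complex weights. Orient segments with $q=1$ forward in time and segments with $q=-1$ backward. Each of the four processes then continues exactly one line from $j$ to $k$, and the pair processes reverse its direction. A history thus decomposes uniquely into disjoint oriented loops $\gamma$, and $Q=\sum_\gamma w(\gamma)$, where $w$ is the winding number in time.

Fix a set $\Gamma$ of disjoint loops. Its jumps divide $[0,\beta]$ into intervals of lengths $\tau_a$, on which $\Gamma$ defines patterns $s_a$. In a history containing $\Gamma$, no hop touches the support of $s_a$ during interval $a$, and all other hops are unrestricted. The normalized sum over these histories is therefore
$$\rho(\Gamma)=Z^{-1}\,\mathrm{Tr}\prod_aB_a\,e^{-\tau_aH_{s_a}}P_{s_a},$$
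where $B_a$ is the prescribed hopping piece, or the identity at time $\beta$.

Apply Hölder's inequality with exponent $\beta/\tau_a$ to each propagator and the operator norm to each $B_a$. The propagator has Schatten norm $e^{-\tau_aF_{s_a}}$, so Equation 2 gives

$$|\rho(\Gamma)|\le\prod_{\gamma\in\Gamma}\nu(\gamma),\qquad \nu(\gamma)=e^{-\alpha|\gamma|}\,(\sqrt2)^{\#\text{reversals}}\prod_{\text{jumps}}A_{jk}.\tag{8}$$

Here $|\gamma|$ is the total duration of the segments of $\gamma$. The bound is unchanged if a projector onto values of $Q$ is inserted in the trace.

To sum $\nu$, unroll the time axis and allow self-intersections. Paths with $n$ jumps from $(j,0)$ to $(i,\tau)$ have total weight $(A^n)_{ij}f_n(\tau)$. The $2\times2$ matrix $f_n$ is indexed by the final and initial directions and has nonnegative entries:
$$f_n=g*(Rg)^{*n},\qquad g(\tau)=e^{-\alpha|\tau|}\begin{pmatrix}1_{\tau>0}&0\\0&1_{\tau<0}\end{pmatrix},\qquad R=\begin{pmatrix}1&\sqrt2\\ \sqrt2&1\end{pmatrix}.$$
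For $(1+\sqrt2)|\lambda|<\alpha$, the Fourier transform of $\sum_n\lambda^nf_n$ is a convergent geometric series with sum $[\mathrm{diag}(\alpha-i\omega,\alpha+i\omega)-\lambda R]^{-1}$. The matrix in brackets has determinant $\omega^2+\delta(\lambda)^2$. Inverting the transform gives

$$\sum_n\lambda^nf_n(\tau)=\frac{e^{-\delta(\lambda)|\tau|}}{2\delta(\lambda)}\begin{pmatrix}\alpha-\lambda+\delta(\lambda)\,\mathrm{sgn}\,\tau&\sqrt2\lambda\\ \sqrt2\lambda&\alpha-\lambda-\delta(\lambda)\,\mathrm{sgn}\,\tau\end{pmatrix}.\tag{9}$$

Since $(A^n)_{ij}\le b^n$, the trace of Equation 9 at $\tau=w\beta$ shows that

$$\nu\{\text{loops of winding }w\text{ through a given space-time point}\}\le Ce^{-\beta\delta|w|},\qquad w\ne0.\tag{10}$$

### Proof of the Proposition

(a) Every winding loop meets the slice $\tau=0$. Loops of winding $w\ge1$ therefore have total weight at most $LCe^{-\beta\delta w}$.

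For a set $\Gamma'$ of positively winding loops with total winding $w(\Gamma')$, Möbius inversion gives
$$1[w(\Gamma')\ge n]=\sum_{\Gamma\subset\Gamma'}a(\Gamma),\qquad a(\Gamma)=\sum_{\Gamma''\subset\Gamma}(-1)^{|\Gamma\setminus\Gamma''|}\,1[w(\Gamma'')\ge n].$$
Here $|a(\Gamma)|\le2^{|\Gamma|}$, and $a(\Gamma)=0$ unless $w(\Gamma)\ge n$. In a history with $Q\ge n$, the positively winding loops have total winding at least $n$. Insert this identity together with the projector onto $Q\ge n$. For any $x\ge1$, Equation 8 yields
$$\mathrm{Prob}(Q\ge n)\le x^{-n}\Big[\exp\Big(2LC\sum_{w\ge1}(xe^{-\beta\delta})^w\Big)-1\Big].$$
Take $x=e^{\beta\delta}/(3LC)$. If $x<1$, the claim is trivial. Otherwise the exponent is at most 1 and the right side is at most $2x^{-n}$. Negative $Q$ is treated in the same way.

The sector with $N$ electrons has probability at least $4^{-L}e^{-\beta(E(N)-E_{\min})}$. Letting $\beta\to\infty$ gives $E(N)-E_{\min}\ge\delta|N-L|$, and hence also $E_{\min}=E(L)$.

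(b) Each of $c^\dagger_{j\sigma}$ and $c_{i\sigma}$ splits into two pieces of norm at most 1, which start or end a line in either direction. Every history then contains exactly one open line from $(j,0)$ to $(i,\tau)$, and Equation 8 applies to it. The line has $n\ge d(i,j)$ jumps, so $(A^n)_{ij}\le(b/b')^{d(i,j)}b'^{\,n}$. Summing the four entries of Equation 9 at $\lambda=b'$ over the times $\tau+\beta\mathbb Z$ gives the claim. ∎

### Induced charge in a stable array

**Lemma 1.** *If the array is $\alpha$-stable with $\alpha>(1+\sqrt2)b$, then for every real potential $\phi$,*
$$\Big|\sum_j\phi_j\langle q_j\rangle\Big|\le\sum_{\{j,k\}}p_{jk}|\phi_j-\phi_k|+\frac{2C}{e^{\beta\delta}-1}\sum_j|\phi_j|.$$
*The coefficients $p_{jk}$ are nondecreasing in every entry of $A$.*

*Proof.* In each history, the time average of $\phi\cdot q(\tau)$ equals $\beta^{-1}\sum_\gamma\oint_\gamma\phi\,d\tau$, where $d\tau$ is signed by the orientation. By Equation 8, the left side is at most $\beta^{-1}\int\nu(d\gamma)\,|\oint_\gamma\phi\,d\tau|$. By Equation 10, the winding loops contribute at most the second term.

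A loop with $w=0$ closes on the unrolled time axis and spans an interval of length at most $|\gamma|/2$. Let $\bar\tau$ be the midpoint of that interval. Summation by parts gives
$$\Big|\oint_\gamma\phi\,d\tau\Big|=\Big|\sum_{\text{jumps }j\to k}(\tau_{\rm jump}-\bar\tau)(\phi_k-\phi_j)\Big|\le\frac{|\gamma|}4\sum_{\{j,k\}}N_{jk}(\gamma)\,|\phi_j-\phi_k|,$$
where $N_{jk}$ counts jumps across the bond in either direction.

The ratio $|\gamma|/\beta$ is the mean number of points at which $\gamma$ meets a time slice. By time-translation invariance, weighting loops by this ratio is the same as summing over loops rooted at the points $(i,0)$. Put $h_n=\mathrm{tr}f_n(0)\ge0$ for $n\ge1$, where $f_n$ is continuous. Equation 9 gives
$$h(\lambda)=\sum_{n\ge1}h_n\lambda^n=\frac{\alpha-\lambda}{\delta(\lambda)}-1,\qquad h'(\lambda)=\frac{2\alpha\lambda}{\delta(\lambda)^3}.$$
The sum of $N_{jk}\prod A$ over rooted closed walks of $n$ steps is $2nA_{jk}(A^{n-1})_{jk}$. Therefore
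$$\int_{w=0}\nu(d\gamma)\,\frac{|\gamma|}{4\beta}\,N_{jk}\le\frac12A_{jk}\,h'(A)_{jk}=p_{jk}.$$
Monotonicity follows from $h_n\ge0$. ∎

### Screening in a bipartite array

For a pattern $s$, let $Y$ be the set of free sites. Let $\varrho$ be the Gibbs state of $H_s$, regarded as a state on $Y$, with entropy $S(\varrho)$. Let $m_j=\mathrm{Tr}\,\varrho\,q_j$ on $Y$ and $m_j=0$ elsewhere.

**Lemma 2.** *Suppose the hopping graph is bipartite and $\kappa\ge0$. Let $F^{\rm c}$ be the free energy of the full array with $\varepsilon$ set to zero. Then $F_s\ge F^{\rm c}+W(s+m)$ for every $s$ and $\varepsilon$.*

*Proof.* Let $K_Y$ be the hopping within $Y$, and restrict $q$ to $Y$. For a real vector $y$ on $Y$, put
$$Z_Y(y)=\mathrm{Tr}\exp\{-\beta[K_Y+\tfrac12(q-y)\cdot\hat U(q-y)]\}.$$
We first recall the Gaussian domination bound $Z_Y(y)\le Z_Y(0)$ [7,8]. The transformation $c_{i\downarrow}\to\pm c^\dagger_{i\downarrow}$, with opposite signs on the two sublattices, sends $q$ to $n_\uparrow-n_\downarrow$ and complex-conjugates the down-spin hopping.

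Apply the Trotter formula with step $\theta$. In each step $a$, write the interaction factor as $\mathbb E\,e^{i\xi_a\cdot(q-y)}$, where $\xi_a$ is Gaussian with covariance $\theta\hat U$. The traces over the two spin species are complex conjugates, $D(\xi)$ and $\overline{D(\xi)}$. Hence
$$Z_Y(y)=\lim_{\theta\to0}\mathbb E\big[|D|^2e^{-i\sum_a\xi_a\cdot y}\big]\le\lim_{\theta\to0}\mathbb E|D|^2=Z_Y(0).$$

Placing one up-spin electron on each site outside $Y$ adds neither energy nor entropy. The Gibbs variational principle therefore gives $F^{\rm c}\le-\beta^{-1}\ln Z_Y(0)$.

Finally, expand $W(s+q)$ about $q=m$. The linear term has zero mean in $\varrho$, so
$$F_s=W(s+m)+\mathrm{Tr}\,\varrho\,[K_Y+\tfrac12(q-m)\cdot\hat U(q-m)]-\beta^{-1}S(\varrho).$$
By the variational principle, the last two terms together are at least $-\beta^{-1}\ln Z_Y(m)\ge F^{\rm c}$. ∎

### Proof of Theorem 1

Here $F^{\rm c}=F_0$. Since $s$ and $m$ have disjoint supports, Lemma 2 gives
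$$F_s-F_0\ge\tfrac\kappa2\|s+m\|^2\ge\tfrac\kappa2|s|.$$
Equation 3 follows from the Proposition. ∎

### Proof of Theorem 2

Choose $s$ to minimize $F_s-\alpha|s|$ over all patterns. It suffices to show that this minimum is at least $F_0$.

For every pattern $s'$ supported on the free sites $Y$, minimality gives
$$F_{s+s'}-F_s\ge\alpha|s'|.$$
Up to a constant, $H_s$ is a Hamiltonian of the form of Equation 1 on $Y$, with site energies $\varepsilon+\hat Us$. The last inequality says that this smaller array is itself $\alpha$-stable, however large the potential $\hat Us$ may be. Lemma 1 therefore applies to it, and by monotonicity we may use the $p_{jk}$ of the full array. Taking $\phi=\hat Us$ and using the triangle inequality over the frozen sites gives

$$|s\cdot\hat Um|\le(\eta+\eta_\beta)|s|.\tag{11}$$

As a trial state for the full array, take $\varrho$ on $Y$ and one up-spin electron on each frozen site. Its entropy and kinetic energy are those of $\varrho$. Its interaction energy is lower than that of the frozen system by $W(s)+s\cdot\hat Um$. Thus
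$$F_s-F_0\ge W(s)+s\cdot\hat Um\ge(\alpha_0-\eta-\eta_\beta)|s|\ge\alpha|s|.$$
This proves stability. The gap follows from the Proposition, since $\eta_\beta\to0$ as $\beta\to\infty$. ∎

### Proof of the lower bound in Theorem 3

We use Lemma 2 to discard the far tail of the interaction and Lemma 1 to control the remainder. For $0<\zeta\le1$, define $\hat U'$ by
$$U'_{ii}=U-\zeta V,\qquad U'_{ij}=Ve^{-\zeta r_{ij}}/r_{ij}.$$
The matrix $\hat U-\hat U'$ has entries $V\int_0^\zeta e^{-xr_{ij}}dx$. It is positive semidefinite, because $e^{-xr}$ is a positive-definite function. By Equations S1, $\hat U'$ is also positive semidefinite, and

$$\tfrac12s\cdot\hat U's\ge\alpha_1|s|+\tfrac32V\Big|\sum_is_i\Big|,\qquad\alpha_1=\tfrac12[U-(3+\zeta)V].\tag{12}$$

Let $\eta'$ be the quantity $\eta$ of Equation 4 computed from $\hat U'$. Equation 5 gives, for every $\ell$,
$$\eta'\le\alpha t^2\delta^{-3}\,V\,[4+8\ln(1+1/\zeta)].$$

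Suppose that $\alpha>(1+\sqrt2)b$ and $\alpha+\eta'\le\alpha_1$. Set $\varepsilon_i=-\mu$ with $|\mu|\le3V/2$, and let $s$ minimize $F_s-\alpha|s|$. As in the proof of Theorem 2, Lemma 1 applies to the free sites. The choices $\phi=\hat U's$ and $\phi=1$ give
$$|s\cdot\hat U'm|\le\eta'|s|+o(1),\qquad\sum_jm_j=o(1),$$
where $o(1)$ refers to $\beta\to\infty$ at fixed $\ell$. By Lemma 2, the two positivity statements and Equation 12,
$$F_s-F^{\rm c}\ge\tfrac12s\cdot\hat U's+s\cdot\hat U'm-\mu\sum_i(s_i+m_i)\ge\alpha|s|-o(1).$$
Since $s$ is the minimizer, $F_{s'}-F^{\rm c}\ge\alpha|s'|-o(1)$ for every pattern $s'$.

Particle-hole symmetry gives $\langle Q\rangle=0$ at $\mu=0$, so $F_0\le F^{\rm c}$ by the variational principle. The array is therefore $\alpha'$-stable at large $\beta$ for every $\alpha'<\alpha$. Applying the Proposition at $\mu=\pm3V/2$ and letting $\alpha'\to\alpha$ yields
$$\Delta\ge3V+2\delta.$$

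Now choose $\zeta=(t/U)^2$ and $\alpha=\frac12(U-3V)-c_1(t^2/U)\ln(U/t)$. Both conditions on $\alpha$ hold if $c_1$ is large enough and $t$ is then small enough. Since $\delta=\alpha-4t-O(t^2/U)$, the lower bound follows. The upper bound is proved in Section S2. ∎

### Proof of the Corollary

In Equation 7, $M^LM^R/(M^L+M^R)\le M^L$, and
$$P_a[1-f_{FD}(E_a-E_{a'})]=(P_a^{-1}+P_{a'}^{-1})^{-1}\le\min(P_a,P_{a'}).$$
The two states differ by one electron, so the minimum is at most $P_a1[Q_a\ne0]+P_{a'}1[Q_{a'}\ne0]$. Summing over states and using $c^\dagger c+cc^\dagger=1$ gives $G\le2g_Tn_L\,\mathrm{Prob}(Q\ne0)$. Part (a) of the Proposition completes the proof. ∎

## Supplementary Materials

### S1. Electrostatic Estimates

**Madelung bound.** Write $1/r=(2/\sqrt\pi)\int_0^\infty e^{-x^2r^2}dx$. On $\mathbb Z^2$, the Gaussian kernel with its diagonal removed has Fourier transform $\vartheta_x(k_1)\vartheta_x(k_2)-1$, where $\vartheta_x(k)=\sum_ne^{-x^2n^2+ikn}$. By Jacobi's triple product, $\vartheta_x$ is positive and smallest at $k=\pi$. For finitely supported real $y$, it follows that
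$$\sum_{i\ne j}\frac{y_iy_j}{r_{ij}}\ge-\mathcal M\|y\|^2,\qquad\mathcal M=\frac2{\sqrt\pi}\int_0^\infty[1-\vartheta_x(\pi)^2]\,dx.$$
This integral is the standard representation of the square-lattice Madelung constant.

**Derivation of Equation 5.** Let $A_\infty$ be the hopping matrix of the infinite square lattice with uniform $t$. Monotonicity and the equivalence of the four neighbors give
$$p_{jk}\le\frac\alpha4[A_\infty^2\,\delta(A_\infty)^{-3}]_{jj}\le\frac{\alpha t^2}{\delta^3}.$$
The second step uses $\delta(\lambda)\ge\delta$ on $[-4t,4t]$ and $(A_\infty^2)_{jj}=4t^2$.

Along a row at distance $n\ge1$ from site $i$, the function $u(r_{ij})$ rises and then falls, so its total variation is at most $2u(n)$. Along the row of $i$, omitting the bonds that touch $i$, the variation is at most $2u(1)$. There are at most two rows at each distance, and the columns obey the same bounds. Adding these contributions gives Equation 5.

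**Screened charges.** For points at mutual distance at least 1, real $y$, and a pattern $s$ with $n_\pm$ entries equal to $\pm1$,

$$\sum_{i\ne j}y_iy_j\frac{e^{-\zeta r_{ij}}}{r_{ij}}\ge-2\|y\|^2,\qquad\frac12\sum_{i\ne j}s_is_j\frac{e^{-\zeta r_{ij}}}{r_{ij}}\ge-3\min(n_+,n_-).\tag{S1}$$

At $\zeta=0$ these are inequalities of Onsager [14] and Baxter [15]. For $\zeta>0$, spread each charge uniformly over a sphere of radius $1/2$ in $\mathbb R^3$, and put $\chi=\sinh(\zeta/2)/(\zeta/2)\ge1$. By the mean value property, two unit spheres interact through $\chi^2e^{-\zeta r}/r$. Each produces the potential $v_0=2\chi e^{-\zeta/2}\le2\chi^2$ on its own surface.

Let $\Phi_y$ be the potential of the spheres with charges $y$, and define
$$\mathcal D(\psi,\psi')=\frac1{4\pi}\int(\nabla\psi\cdot\nabla\psi'+\zeta^2\psi\psi').$$
Then $\mathcal D(\Phi_y,\psi)$ is the integral of $\psi$ against these charges, and
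$$0\le\mathcal D(\Phi_y,\Phi_y)=v_0\|y\|^2+\chi^2\sum_{i\ne j}y_iy_j\frac{e^{-\zeta r_{ij}}}{r_{ij}}.$$
This proves the first inequality.

For the second, let $\Phi_+$ be the potential of the positive spheres alone, and put $\psi=\min(\Phi_+,v_0)$. Then $\psi=v_0$ on the positive spheres and $0\le\psi\le v_0$ everywhere. Also $\mathcal D(\psi,\psi)\le\mathcal D(\Phi_+,\psi)=v_0n_+$. Hence
$$\mathcal D(\Phi_s,\Phi_s)\ge2\mathcal D(\Phi_s,\psi)-\mathcal D(\psi,\psi)\ge v_0(n_+-2n_-).$$
Subtracting $v_0(n_++n_-)$ and dividing by $2\chi^2$ gives the lower bound $-3n_-$. Exchanging the signs gives $-3n_+$. Equation 12 follows because $2\min(n_+,n_-)=|s|-|\sum_is_i|$.

### S2. Upper Bound in Theorem 3

We insert a spin-polarized region carrying one extra electron, following the idea of Ref. [10]. Constants $c$ depend only on $U$ and $V$.

Take the zero-temperature Gibbs state at $\varepsilon=0$. By Theorem 1 it has $N=L$ for small $t$, and by symmetry $\langle q_j\rangle=0$. Its energy satisfies $E(L)\le0$, as a state with every site singly occupied shows.

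Let $N_c=\sum_i\langle q_i^2\rangle$. The hopping operator $K_{ij}$ of a bond has norm at most $2t$ and has no matrix elements between states with $q_i=q_j=0$. Hence $|\langle K_{ij}\rangle|\le4t\langle q_i^2+q_j^2\rangle^{1/2}$. The Cauchy-Schwarz inequality then gives
$$\tfrac\kappa2N_c\le\langle W\rangle\le\sum_{\rm bonds}|\langle K_{ij}\rangle|\le12\,t\sqrt{LN_c}.$$
It follows that $N_c\le cLt^2/U^2$ and $\sum|\langle K_{ij}\rangle|\le cLt^2/U$.

Let $r=\lceil(U/t)^{1/5}\rceil\le\ell$. Partition the array into rectangles $B$ with sides between $r$ and $2r$. Let $H_{B^c}$ be the Hamiltonian of the sites outside $B$, and put $R_B=\langle H_{B^c}\rangle-E(L)$. With $q_B$ the restriction of $q$ to $B$,
$$\sum_BR_B\le2\sum_{\rm bonds}|\langle K_{ij}\rangle|-2\langle W\rangle+\frac12\sum_B\langle q_B\cdot\hat Uq_B\rangle\le cLr\,\frac{t^2}{U}.$$
Here we used $W\ge0$ and the row-sum bound $U+16Vr$ on the norm of $\hat U$ restricted to $B$. There are at least $L/(4r^2)$ rectangles, so one of them has $R_B\le cr^3t^2/U$.

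Keep the reduced state outside this rectangle. Inside it, fill every up-spin orbital and put one down-spin electron in the lowest hopping eigenstate. This trial state has $\langle Q\rangle=1$. Hopping across the boundary has zero mean. So does the interaction across the boundary, because $\langle q_j\rangle=0$ outside. The energy is therefore at most
$$E(L)+R_B+\frac U2-4t\cos\frac\pi{r+1}.$$

For $\mu$ in the interval that defines $\Delta$, we have $H-\mu Q\ge E(L)$. Evaluating this in the trial state gives
$$\mu\le\frac U2-4t+\frac{2\pi^2t}{r^2}+\frac{cr^3t^2}U\le\frac U2-4t+c\,t\Big(\frac tU\Big)^{2/5}.$$
The interval is symmetric about $\mu=0$, which proves the upper bound in Equation 6. ∎

## References

1. C. A. Stafford and S. Das Sarma, Phys. Rev. Lett. 72, 3590 (1994).
2. T. Hensgens et al., Nature 548, 70 (2017).
3. X. Wang et al., Quantum simulation of an extended Fermi-Hubbard model using a 2D lattice of dopant-based quantum dots, arXiv (October 2021); published version, Nat. Commun. 13, 6824 (2022).
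4. M. B. Donnelly et al., APS March Meeting 2024, abstract G51.4; Large-scale analogue quantum simulation using atom dot arrays, Nature (2026).
5. E. H. Lieb and F. Y. Wu, Phys. Rev. Lett. 20, 1445 (1968).
6. M. Aizenman, E. H. Lieb, R. Seiringer, J. P. Solovej and J. Yngvason, Phys. Rev. A 70, 023612 (2004).
7. K. Kubo and T. Kishi, Phys. Rev. B 41, 4866 (1990).
8. T. Miyao, Rigorous results concerning the Holstein-Hubbard model, arXiv:1402.5202.
9. T. Grover, Rigorous lower bound on the Mott gap in the Hubbard model on arbitrary graphs, arXiv:2612.19847 (2026).
10. Y. Nagaoka, Phys. Rev. 147, 392 (1966).
11. W. F. Brinkman and T. M. Rice, Phys. Rev. B 2, 1324 (1970).
12. C. W. J. Beenakker, Phys. Rev. B 44, 1646 (1991).
13. N. H. Le, A. J. Fisher and E. Ginossar, Phys. Rev. B 96, 245406 (2017).
14. L. Onsager, J. Phys. Chem. 43, 189 (1939).
15. J. R. Baxter, Illinois J. Math. 24, 645 (1980).
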